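\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\d}{{\rm d}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}

\begin{document}

\begin{center}
{\LARGE\bf Bicomplexes and complete sets of charges\\[2mm] for finite Toda systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every nontrivial irreducible representation of a simple Lie algebra yields bicomplexes for the finite Toda lattice and for Toda field theory. We prove that the iterated charges generate exactly the field of spectral invariants, respectively the differential field of characteristic integrals, fixed by the diagram automorphisms that preserve the highest weight. We also determine when they generate all these integrals polynomially.
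\end{abstract}

\noindent
Dimakis and M\"uller-Hoissen \cite{DMH1} applied their bicomplex method \cite{DMH2} to the Toda lattice and Toda field theory of type $A$ in the defining representation. They computed the field-theoretic currents for the Liouville equation and suggested that more general Toda systems could be treated too. Here we take any simple Lie algebra and any nontrivial irreducible representation, and ask whether the iteration reaches all the integrals. It produces only one charge in each degree, and these charges need not generate the algebra of integrals. We show that they always generate its field of fractions, apart from the loss forced by symmetries of the Dynkin diagram (Theorems 1 and 2).

The algebras of integrals themselves are known \cite{Ko79,DS,FF,Nie}. A single scalar operator is known to generate them in the defining representations of types $A$, $B$, $C$, $G_2$, and up to the Pfaffian in type $D$ \cite{DS,BFOFW,Nie,MR}. For an arbitrary representation, De Sole, Kac and Valeri \cite{DSKV} constructed a Lax operator with coefficients in the $\mathcal W$-algebra and expressed it through the generators. Our field-theoretic charges are, up to sign, the coefficients of its inverse. What is new, to our knowledge, is the solution of the converse problem: which integrals can be recovered from these coefficients, for every highest weight.
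\vskip.2cm

\noindent
A {\em bicomplex} is a graded vector space $\mathcal V=\bigoplus_{k\ge0}\mathcal V^k$ with maps $\d,\delta$ of degree one such that $\d^2=\delta^2=\d\delta+\delta\d=0$. Suppose that $\delta$-closed elements of $\mathcal V^1$ are $\delta$-exact. Starting from $\chi^{(0)}\in\mathcal V^0$ with $\d\delta\chi^{(0)}=0$, one can then solve
\begin{equation}\label{iter}
 J^{(m+1)}=\d\chi^{(m)}=\delta\chi^{(m+1)},\qquad m=0,1,2,\dots,
\end{equation}
because $\delta\d\chi^{(m)}=-\d\delta\chi^{(m)}=0$ at each stage. We put $\chi=\sum_m z^m\chi^{(m)}$.

Let $\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$ be a complex simple Lie algebra of rank $r$ and $\mathfrak b_-=\h\oplus\mathfrak n_-$. Let $G\supset N_\pm$ be the corresponding groups, with $G$ simply connected. We write $W$ for the Weyl group, $w_0$ for its longest element, $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights and $e_i,f_i$ for Chevalley generators. If $2\rho^\vee=\sum_i k_i\alpha_i^\vee$ is the sum of the positive coroots, then
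\[
 S=\sum_i e_i,\qquad 2\rho^\vee,\qquad F=\sum_i k_if_i
\]
is a principal $\mathfrak{sl}_2$-triple. The eigenvalue of $\rho^\vee$ is called the height. The centralizer $\mathfrak s$ of $F$ has a basis $I_1,\dots,I_r$ of heights $-m_1,\dots,-m_r$, where the $m_j$ are the exponents. The elements $(\ad S)^kI_j$, $0\le k\le 2m_j$, form a basis of $\g$ \cite{Ko59}. In particular, the
\[
 H_j=(\ad S)^{m_j}I_j
\]
form a basis of $\h$.

Let $V=V_\lambda$ be the finite-dimensional irreducible module of highest weight $\lambda\ne0$, and put $n=\langle\lambda,2\rho^\vee\rangle$. Choose a lowest weight vector $v_-$. Then $v_+=S^nv_-$ is a highest weight vector. Let $\ell,\ell_-\in V^*$ give the coefficients of $v_+,v_-$ in the weight decomposition. The group $N_-$ fixes $v_-$ and $\ell$, and $\mathcal C=Gv_-\cup\{0\}$ is a closed cone. We choose all these data over $\Q$.

Finally, let $\Gamma$ be the group of diagram automorphisms fixing $\lambda$. It has order $1$, $2$ or $6$ and is trivial outside types $A$, $D$, $E_6$. It fixes $S$ and $F$, so it acts on $\mathfrak s$. Each $\gamma\in\Gamma$ is implemented on $V$ by a unique operator $A_\gamma$ fixing $v_-$. This operator commutes with $S$, so it also fixes $v_+$ and $\ell$.
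\vskip.3cm

\noindent
{\em Example 1:} The finite Toda lattice of a simple Lie algebra.\\
Let $\Lambda$ be the exterior algebra on two generators $\tau,\xi$, and let $\mathcal V=C^\infty(\mathbb R,V)\otimes\Lambda$. For an $\h$-valued function $q(t)$ put
\begin{gather*}
 \d f=(Lf)\,\tau+(\dot f+Mf)\,\xi,\qquad \delta f=\dot f\,\tau+(S-1)f\,\xi,\\
 M=\dot q,\qquad L=-\sum_i e^{\alpha_i(q)}f_i ,
\end{gather*}
and extend both maps right $\Lambda$-linearly. The bicomplex conditions are $\dot L=[L,M]$, which holds identically, and $\dot M=[S,L]$, which is the Toda equation
\[
 \ddot q=-\sum_i e^{\alpha_i(q)}\alpha_i^\vee .
\]
An element $J=J_0\tau+J_1\xi$ is $\delta$-closed iff $\dot J_1=(S-1)J_0$. As $S$ is nilpotent, it then has the unique primitive $(S-1)^{-1}J_1$. We start from $\chi^{(0)}=(1-S)^{-1}v_-$, which satisfies $\d\delta\chi^{(0)}=0$ because $Lv_-=0$. Now (\ref{iter}) becomes
\begin{equation}\label{chi}
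 \dot\chi=zL\chi,\qquad (1-S+zM+z^2L)\,\chi=v_- .
\end{equation}
The charges are
\begin{equation}\label{Qdef}
 Q^{(m)}=\ell\big((1-S)^{-1}J_1^{(m)}\big)=-\ell(\chi^{(m)}),\qquad m\ge1 .
\end{equation}
They are conserved since $\ell\circ L=0$. In the defining representation of type $A$ this is the prescription of \cite{DMH1}.

Solve the second equation in (\ref{chi}) by a geometric series. A word in $S,M,L$ contributes to $\ell(\chi)$ only if it raises the height by $n$. If it carries the factor $z^m$, its length is therefore $n+m$. Hence
\begin{equation}\label{Qlat}
 Q^{(m)}=-\ell(X^{n+m}v_-),\qquad X=S-M-L .
\end{equation}
Every element of $S+\mathfrak b_-$ is $N_-$-conjugate to a unique $S+u$ with $u=\sum_ju_jI_j\in\mathfrak s$. The $u_j$ are the restrictions of free generators of $\C[\g]^G$, of degrees $m_j+1$, and restriction to $S+\h$ identifies $\C[u_1,\dots,u_r]$ with $\C[\h]^W$ \cite{Ko78}. Evaluated at $X$, these are the Poisson commuting spectral invariants of the lattice \cite{Ko79}. In (\ref{Qlat}) we may replace $X$ by any $N_-$-conjugate. So $Q^{(m)}$ is the element
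\[
 Q^{(m)}(h)=-\ell\big((S+h)^{n+m}v_-\big),\qquad h\in\h,
\]
of $\C[\h]^W$. It is homogeneous of degree $m$, and the operators $A_\gamma$ show that it is $\Gamma$-invariant.

\begin{theorem}
Let $\mathcal A$ be the algebra generated by the charges $Q^{(m)}$.

{\rm(a)} For every $\g$ and every $\lambda\neq0$, the ring $\C[\h]^{W\rtimes\Gamma}$ is a finite $\mathcal A$-module with the same field of fractions as $\mathcal A$. Thus it is the normalization of $\mathcal A$. In particular, there are always $r$ independent charges in involution.

{\rm(b)} $\mathcal A=\C[\h]^W$ if and only if
\begin{equation}\label{crit}
 \text{the exponents are distinct and }\lambda(H_j)\ne0\text{ for all }j .
\end{equation}
In that case the $Q^{(m_j+1)}$ are free generators.
\end{theorem}

\noindent{\em Proof.} The charges are encoded in the $W$-invariant function
\[
 \Delta(s,h)=\ell\big(e^{s(S+h)}v_-\big)=\frac{s^n}{n!}-\sum_{m\ge1}Q^{(m)}(h)\frac{s^{n+m}}{(n+m)!} .
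\]

\step{Step 1: Finiteness.} By Hilbert's criterion for homogeneous polynomials, it suffices to show that $h=0$ is the only common zero of the charges. Let $h\ne0$. Since $W\lambda$ spans $\h^*$, we may assume $(w_0\lambda)(h)\ne0$. Write
\[
 e^{s(S+h)}v_-=\sum_\zeta e^{s\zeta}P_\zeta(s)
\]
with distinct numbers $\zeta$ and nonzero $V$-valued polynomials $P_\zeta$. Applying $\ell_-$ shows that $(w_0\lambda)(h)$ is one of the $\zeta$. Take a $\zeta$ of maximal modulus, so that $\zeta\ne0$. The leading coefficient $v$ of $P_\zeta$ is an eigenvector of $S+h$. The term containing $v$ dominates as $s\to\infty$ along the ray $\mathbb R_+\bar\zeta$. Since $\mathcal C$ is a closed cone, $v\in\mathcal C$.

By the Bruhat decomposition, $v=bv'$ with $b\in N_-$ and a weight vector $v'$. Then $v'$ is an eigenvector of $b^{-1}(S+h)b\in S+\mathfrak b_-$. Comparing weights gives $e_iv'=0$ for all $i$. So $v'$ is a highest weight vector, and $\ell(v)=\ell(v')\ne0$. Thus $e^{s\zeta}$ occurs in $\Delta(s,h)$, which therefore differs from $s^n/n!$.

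\step{Step 2: The extremal coefficients.} Suppose that distinct weights of $V$ take distinct values at $h$. Then $h$ is regular, $S+h$ is conjugate to $h$, and
\[
 \Delta(s,h)=\sum_\mu c_\mu(h)\,e^{s\mu(h)},\qquad c_\mu=\ell(\Pi_\mu v_-),
\]
where the $\Pi_\mu$ are the spectral projectors of $S+h$. The $c_\mu$ are rational functions over $\Q$, and $c_{w\mu}(wh)=c_\mu(h)$ for $w\in W$. We claim that, with a constant $\kappa\ne0$,
\begin{equation}\label{prod}
 c_\nu=\kappa\prod_{\langle\nu,\alpha^\vee\rangle>0}\alpha^{-\langle\nu,\alpha^\vee\rangle}\qquad(\nu\in W\lambda),
\end{equation}
where the product runs over roots. Such products go back to Kostant's solution of the lattice \cite{Ko79}; we include a derivation.

It suffices to treat $\nu=\lambda$. A direct calculation shows that $\exp(\alpha_i(h)f_i)$ conjugates $S+h$ to $S+s_ih$, where $s_i$ is the simple reflection. Choose a reduced word $w_0=s_{i_p}\cdots s_{i_1}$, and list the positive roots as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then
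\[
 R=\exp(\beta_p(h)f_{i_p})\cdots\exp(\beta_1(h)f_{i_1})\in N_-
\]
conjugates $S+h$ to $S+w_0h$. So $\ell_-\circ R$ and $v_+$ are left and right eigenvectors of $S+h$ for the simple eigenvalue $\lambda(h)$. As $Rv_-=v_-$, we get $c_\lambda=1/\ell_-(Rv_+)$.

Let $v_k$ be an extremal vector of weight $\lambda_k=s_{i_k}\cdots s_{i_1}\lambda$. The Demazure module $U(\mathfrak n_+)v_k$ contains $v_{k-1}$ and is stable under $f_{i_k}$. Hence it contains the vector obtained by applying the first $k$ factors of $R$ to $v_+$. The only weight of $U(\mathfrak n_+)v_{k-1}$ on the $\alpha_{i_k}$-string through $\lambda_k$ is $\lambda_{k-1}=\lambda_k+\langle\lambda,\beta_k^\vee\rangle\alpha_{i_k}$. So the coefficient of $v_k$ after $k$ factors is that of $v_{k-1}$ after $k-1$ factors, times a nonzero constant, times $\beta_k(h)^{\langle\lambda,\beta_k^\vee\rangle}$. This proves (\ref{prod}).

\step{Step 3: The field of fractions.} Choose $h$ with coordinates $\omega_i(h)$ algebraically independent over $\Q$, and let $E\subset\C$ be the field generated by the numbers $Q^{(m)}(h)$. Let $\sigma$ be a field automorphism of $\C$ fixing $E$ pointwise. Applying it to the coordinates of $h$ gives a point $\tilde h$ with $\Delta(s,\tilde h)=\Delta(s,h)$.

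The set $\Sigma=\{\mu:c_\mu\not\equiv0\}$ contains $W\lambda$, so it spans $\h^*_\Q$. Evaluation at $h$, or at $\tilde h$, is injective on $\h_\Q^*$. Comparing the two exponential sums therefore gives $T\in GL(\h^*_\Q)$ with
\[
 \mu(\tilde h)=(T\mu)(h),\qquad T\Sigma=\Sigma,\qquad c_\mu(\tilde h)=c_{T\mu}(h).
\]
Thus $\tilde h=T^*h$, and by the choice of $h$ the relation $c_\mu\circ T^*=c_{T\mu}$ holds identically. The linear maps permuting $\Sigma$ form a finite group containing $W$. Since $W$ has only one invariant scalar product up to scale, $T$ is orthogonal. Moreover $T$ permutes $W\lambda$, the set of vertices of the convex hull of $\Sigma$.

Given a root $\alpha$, choose $\nu\in W\lambda$ with $\langle\nu,\alpha^\vee\rangle>0$. Unique factorization in (\ref{prod}) gives a root $\beta$ and a number $c$ with
\[
 T\alpha=c\,\beta,\qquad \langle T\nu,\beta^\vee\rangle=\langle\nu,\alpha^\vee\rangle .
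\]
Orthogonality gives $\langle T\nu,\beta^\vee\rangle=c\,\langle\nu,\alpha^\vee\rangle$, so $c=1$. Hence $T$ is an automorphism of the root system preserving $W\lambda$, that is, $T\in W\rtimes\Gamma$.

For $f\in\Q[\h]^{W\rtimes\Gamma}$ it follows that $\sigma(f(h))=f(\tilde h)=f(h)$. The fixed field of $\operatorname{Aut}(\C/E)$ is $E$, so $f(h)\in E$. By the choice of $h$, $f$ is a rational function of the charges. Extending scalars to $\C$ completes the proof of (a).

\step{Step 4: The linear terms.} Modulo products of the $u_j$, formula (\ref{Qlat}) reads
\[
 -Q^{(m)}\equiv\sum_{j:\,m_j+1=m}u_j\sum_{k+l=n+m_j}\ell(S^kI_jS^lv_-).
\]
Let $V'$ be the irreducible $\mathfrak{sl}_2$-submodule spanned by the $S^kv_-$, and let $\pi:V\to V'$ be the equivariant projection. Then $\ell=\ell\circ\pi$, and $Z\mapsto\pi Z|_{V'}$ is an $\mathfrak{sl}_2$-equivariant map $\g\to\operatorname{End}V'$. The image of $I_j$ commutes with $F$ and has height $-m_j$, so it equals $\theta_jF^{m_j}$ for a scalar $\theta_j$. The image of $H_j$ is then $\theta_j(\ad S)^{m_j}F^{m_j}$. Hence
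\[
 \lambda(H_j)=\theta_j\,\ell(S^{m_j}F^{m_j}v_+),\qquad
 \sum_{k,l}\ell(S^kI_jS^lv_-)=\theta_j\sum_{k,l}\ell(S^kF^{m_j}S^lv_-).
\]
We have $FS^kv_-=k(n+1-k)S^{k-1}v_-$. Also $m_j\le n$, because $I_j$ acts nontrivially on $V$. So both factors multiplying $\theta_j$ are positive, and
\begin{equation}\label{lin}
 -Q^{(m)}\equiv\sum_{j:\,m_j+1=m}\kappa_j\,\lambda(H_j)\,u_j,\qquad\kappa_j>0 .
\end{equation}
Homogeneous elements generate $\C[u_1,\dots,u_r]$ iff their linear parts span the space of linear forms. There is one charge in each degree, so (b) follows. \qed
\medskip

The lines $\C H_j$ are Sambarino's Kostant lines, and the equation $\lambda(H_j)=0$ also governs the degeneration of pressure forms on Hitchin components \cite{Sam}. Condition (\ref{crit}) is easy to test. From $[S,[F,H_j]]=m_j(m_j+1)H_j$ we get
\begin{equation}\label{eig}
 k_i\,\alpha_i(H_j)=m_j(m_j+1)\,\omega_i(H_j) .
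\end{equation}
This relates the coordinate $\omega_i(H_j)$ to those at the adjacent nodes, all of which occur with nonzero coefficients. On an unbranched diagram, a zero at an end node would spread to all nodes. Hence (\ref{crit}) {\em holds whenever the diagram is unbranched and $\lambda$ is a multiple of the fundamental weight of an end node}.

On the other hand, (\ref{crit}) fails for every representation of $D_{2k}$, which has a repeated exponent. It fails in an extreme way when $\g$ is simply laced of rank $r>1$ and $\lambda=\sum_i\omega_i$. Here $\lambda(H_j)=0$ whenever $m_j>1$, since these $H_j$ are orthogonal to $\rho^\vee$. For $E_8$, seven of the eight basic invariants then never occur linearly in any charge. By (a), all eight are nevertheless rational functions of the charges.

Part (a) would be false for the traces $\operatorname{tr}_VX^k$. For $\g=C_4$ and $\lambda=\omega_2$, the nonzero weights form a root system of type $D_4$. The traces are therefore invariant under $W(F_4)$, which contains $W$ with index three, although $\Gamma$ is trivial.
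\hfill\rule{7pt}{7pt}
\vskip.3cm

\noindent
{\em Example 2:} Toda field theory of a simple Lie algebra.\\
Now let $q$ depend on $t$ and $x$, and keep $S$ and $L$. On $C^\infty(\mathbb R^2,V)\otimes\Lambda$ put
\[
 \d f=(Lf)\,\tau-(f_x+q_xf)\,\xi,\qquad \delta f=f_t\,\tau+(S-1)f\,\xi .
\]
These maps define a bicomplex iff
\[
 q_{tx}=\sum_i e^{\alpha_i(q)}\alpha_i^\vee .
\]
With the same $\chi^{(0)}$, the iteration gives $\chi_t=zL\chi$ and $(1-S-z(\partial+q_x))\chi=v_-$, where $\partial=\partial_x$. The charges (\ref{Qdef}) again satisfy $Q^{(m)}_t=0$, and counting heights as before yields
\begin{equation}\label{Qfield}
 Q^{(m)}=-a_{n+m},\qquad a_k=\ell(\nabla^kv_-),\qquad \nabla=\partial+q_x+S .
\end{equation}
Note that $a_k=0$ for $k<n$ and $a_n=1$. For $\mathfrak{sl}_2$ acting on $\C^2$ and $q=\phi\,\alpha_1^\vee$, we have $\nabla^2v_-=-v\,v_-$ with $v=\phi_{xx}-\phi_x^2$. This reproduces the charges $0$, $v$, $2v_x$, $3v_{xx}-v^2$ of \cite{DMH1}.

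A {\em characteristic integral} is a polynomial in the components of $q_x,q_{xx},\dots$ whose $t$-derivative vanishes by the field equation. We use two known facts. First, an operator in $\partial+S+\mathfrak b_-$ is $N_-$-gauge equivalent to a unique $\partial+S+u$ with $u=\sum_ju_jI_j$ \cite{DS}. Second, for the operator $\nabla$, the $u_j$ and their $x$-derivatives freely generate the algebra $\mathcal W$ of characteristic integrals (\cite[\S2.4]{FF}, \cite{Nie}). Since $N_-$ fixes $v_-$ and $\ell$, we may take $\nabla=\partial+S+u$ in (\ref{Qfield}), and we do so from now on. The charges are then $\Gamma$-invariant differential polynomials in $u$ over $\Q$. For constant $u$ they reduce to those of Example~1.

As a pseudodifferential operator, $\ell\circ\nabla^{-1}\circ v_-=\sum_k(-1)^ka_k\partial^{-k-1}$. Its inverse is the Lax operator of \cite{DSKV} for a principal nilpotent element. The coefficients of that operator thus generate the same differential algebra as the charges.

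Let $\nabla$ act on $V^*$ as the dual connection, and put
\[
 a_{jk}=(\nabla^j\ell)(\nabla^kv_-),\qquad D_\lambda=\det(a_{jk})_{0\le j,k<\dim V}\in\mathcal W .
\]
Since $a_{0k}=a_k$ and $a_{j+1,k}=\partial a_{jk}-a_{j,k+1}$, the $a_{jk}$ are differential polynomials in the charges. We also introduce
\[
 \Theta_\lambda(s)=n!\,s^{-n}\sum_k a_k\frac{s^k}{k!}=1-\sum_{m\ge1}\frac{n!}{(n+m)!}\,Q^{(m)}s^m .
\]
The Leibniz rule on $V_{\lambda+\mu}\subset V_\lambda\otimes V_\mu$ gives
\begin{equation}\label{mult}
 \Theta_{\lambda+\mu}=\Theta_\lambda\,\Theta_\mu .
\end{equation}
In particular, $D_{2\lambda}$ is a differential polynomial in the charges of $V_\lambda$.

\begin{theorem}
Let $\g$ and $\lambda\ne0$ be arbitrary, and let $\mathcal K$ be the field of fractions of $\mathcal W$.

{\rm(a)} The charges generate the differential algebra $\mathcal W$ if and only if {\rm(\ref{crit})} holds.

{\rm(b)} $D_{2\lambda}$ is a nonzero element of $\mathcal W$. If $u,\tilde u\in\mathfrak s[[x]]$ have the same charges and the series $D_{2\lambda}(u)$ is nonzero, then $\tilde u=\gamma u$ for some $\gamma\in\Gamma$.

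{\rm(c)} The differential field generated by the charges is $\mathcal K^\Gamma$.

{\rm(d)} There is a number $m_0$, depending only on $\g$, such that {\rm(b)}, {\rm(c)} and Theorem {\rm1(a)} hold with only the charges $Q^{(m)}$, $m\le m_0$.
\end{theorem}

\noindent{\em Proof.} Give $\partial^ku_j$ the degree $m_j+1+k$. Then $Q^{(m)}$ is homogeneous of degree $m$, and (\ref{lin}) holds modulo products and derivatives. This proves (a) as before. Steps 1--4 prove (b).

\step{Step 1: $D_\mu\ne0$ for every dominant weight $\mu\neq0$.} Let $U\ne0$ be a $\nabla$-stable $\mathcal K$-subspace of $\mathcal K\otimes V_\mu$. For a suitable constant splitting of $V_\mu$, it is the graph of a matrix $Y$ over $\mathcal K$. Stability means that $Y$ satisfies a Riccati equation, which expresses $\partial Y$ as a polynomial in $Y$ and the undifferentiated $u_j$. Suppose $Y$ is not constant, and let $k\ge0$ be the highest order of a derivative of $u$ on which it depends. Then $\partial Y$ depends on a derivative of order $k+1$, while the right side of the equation does not. So $Y$ is constant.

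Therefore $U$ is spanned by a subspace of $V_\mu$ stable under $S$ and all $I_j$. These elements generate $\g$, so $U=\mathcal K\otimes V_\mu$. It follows that the $\nabla^kv_-$ with $k<\dim V_\mu$ form a basis, since a linear dependence would produce a proper stable subspace. The same holds for the $\nabla^j\ell$ in the dual module. Hence $D_\mu\neq0$.

\step{Step 2: A linear map preserving $\mathcal C$.} This step uses the linear algebra behind Calabi's rigidity theorem \cite{Cal}, together with the idea of studying the quadrics through a curve of solutions (compare \cite{Cuk} and the account of Fano's method in \cite{NvdP}).

Let $u,\tilde u$ be as in (b). Define $g\in G(\C[[x]])$ by $g'=g(S+u)$, $g(0)=1$, and put $y=gv_-$ and $\eta=\ell\circ g^{-1}$. Define $\tilde g,\tilde y,\tilde\eta$ likewise. Then $a_{jk}=(\partial^j\eta)(\partial^ky)$. In the same way, $D_{2\lambda}(u)$ is a product of two Wronskians, one of which is that of $y\otimes y\in V_{2\lambda}[[x]]$. So the Taylor coefficients of $y\otimes y$ span $V_{2\lambda}$, which is also the span of all $v\otimes v$ with $v\in\mathcal C$. Consequently, a quadratic form vanishes on $y$ iff it vanishes on $\mathcal C$. Applied to squares of linear forms, this shows that the Taylor coefficients of $y$ span $V$. The other Wronskian shows that those of $\eta$ span $V^*$. All this holds for $\tilde u$ too, because $D_{2\lambda}(\tilde u)=D_{2\lambda}(u)$.

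The linear relations among the vectors $\partial^ky(0)$ are thus exactly those among the columns of the infinite matrix $(a_{jk}(0))$. This matrix is the same for $u$ and $\tilde u$. Hence $\tilde y=Ay$ for a constant $A\in GL(V)$, and $A$ preserves the space of quadratic forms vanishing on $\mathcal C$. By a theorem of Kostant, $\mathcal C$ is the common zero set of these forms (see \cite{Lich}). So $A\,\mathcal C=\mathcal C$.

\step{Step 3: The form of $A$.} The projectivization of $\mathcal C$ is $G/P$, where $P$ is the stabilizer of $\C v_-$. By Demazure's theorem \cite{Dem}, the identity component of $\operatorname{Aut}(G/P)$ is the adjoint group of $\g$, with three exceptions. In these, $\lambda$ is a multiple of the highest weight of the vector representation of $C_r$, of the spin representation of $B_r$, or of the seven-dimensional representation of $G_2$. All three correspond to end nodes of unbranched diagrams. There (\ref{crit}) holds, as shown after (\ref{eig}), and (a) already gives $\tilde u=u$.

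Assume that we are not in an exceptional case. Since $G/P$ is irreducible and spans $\mathbb P(V)$, a projective transformation preserving it is determined by its restriction to it. So $A$ normalizes the image of $G$ in $PGL(V)$, and hence normalizes $\g\subset\mathfrak{sl}(V)$. For some $g_0\in G$, the operator $g_0^{-1}A$ then induces a diagram automorphism $\gamma$ of $\g$. As $\gamma$ is implemented on $V$, it fixes $\lambda$. By Schur's lemma, $A$ is a scalar multiple of $g_0A_\gamma$.

Replacing $u$ by $\gamma u$ replaces $y$ by $A_\gamma y$. We may therefore assume $\gamma=1$, and must show $\tilde u=u$. The element $b=\tilde g^{-1}g_0\,g$ now preserves the line through $v_-$, so it lies in $P$. It satisfies
\begin{equation}\label{gauge}
 b^{-1}b'=(S+u)-\Ad_b^{-1}(S+\tilde u).
\end{equation}

\step{Step 4: From $P$ to $N_-$.} We work over $\C((x))$. For a set $I$ of nodes, let $P_I$ be the parabolic subgroup whose Lie algebra $\mathfrak p_I$ is generated by $\mathfrak b_-$ and the $e_j$, $j\in I$. Since $\lambda\ne0$, we know that $b\in P_I$ for some proper subset $I$. Reducing (\ref{gauge}) modulo $\mathfrak p_I$ shows that $b$ fixes the class of $\sum_{i\notin I}e_i$ in $\g/\mathfrak p_I$.

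Write $b=b_0b_1$, with $b_0$ in the Levi subgroup and $b_1$ in the unipotent radical. The factor $b_1$ fixes the class of each $e_i$. For $i\notin I$, the factor $b_0$ maps $e_i$ into the sum of the root spaces with roots in $\alpha_i+\sum_{j\in I}\mathbb Z\alpha_j$. For different $i$ these sums are independent modulo $\mathfrak p_I$. Hence
\[
 \Ad_{b_0}e_i=e_i\qquad\text{for all }i\notin I .
\]
Since $[f_j,e_i]=0$ for $j\in I$, the stabilizer of $\C e_i$ in the Levi subgroup is a standard parabolic subgroup. Its Lie algebra contains $e_j$ iff $j$ is not adjacent to $i$. Thus $b\in P_{I'}$, where $I'$ is obtained from $I$ by deleting all nodes adjacent to its complement.

The diagram is connected, so by repeating this argument we arrive at $I=\emptyset$. Then $b_0$ lies in the maximal torus and fixes every $e_i$, so it is central. Now (\ref{gauge}) says that $\partial+S+u$ and $\partial+S+\tilde u$ are $N_-$-gauge equivalent. Uniqueness of the normal form gives $\tilde u=u$, which proves (b).

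\step{Step 5: The differential field.} Choose $u\in\mathfrak s[[x]]$ such that the numbers $\partial^ku_j(0)$ are algebraically independent over $\Q$. By Step 1, $D_{2\lambda}(u)\neq0$. Let $E\subset\C$ be the field generated by the values at $x=0$ of all $\partial^kQ^{(m)}(u)$. Applying $\sigma\in\operatorname{Aut}(\C/E)$ to the coefficients of $u$ gives a series with the same charges. By (b), it equals $\gamma u$ for some $\gamma\in\Gamma$. So $\sigma$ fixes $f(u)(0)$ for every $\Gamma$-invariant differential polynomial $f$ over $\Q$, and hence $f(u)(0)\in E$. By the choice of $u$, $f$ is a rational function of the charges and their derivatives. Since $\Gamma$ is finite, such $f$ generate $\mathcal K^\Gamma$ over $\C$. This proves (c).

\step{Step 6: The uniform bound.} Write $\lambda=\sum_il_i\omega_i$. By (\ref{mult}),
\[
 \log\Theta_\lambda=\sum_{m\ge1}s^m\sum_i l_i\,C_{im}(u),
\]
where the $C_{im}$ are differential polynomials over $\Q$ that do not depend on $\lambda$. Regard $l_i,u_j,\tilde u_j$ as differential indeterminates, and consider the elements $\sum_il_i\,(C_{im}(u)-C_{im}(\tilde u))$, $m\geq1$. By the Ritt--Raudenbush basis theorem \cite{Kap}, they all lie in the radical of the differential ideal generated by finitely many of them, say those with $m\le m_0$. So, for every $\lambda$, if two series $u,\tilde u$ have the same first $m_0$ charges, then all their charges agree. Taking constant series gives the same statement for the lattice. The proofs of (b), (c) and Theorem~1(a) use the charges only through such an agreement (with $\tilde h=0$ in the finiteness step). This proves (d). \qed
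\medskip

The number $m_0$ obtained in this way is not effective. For (c) there is also an explicit bound, which depends on $d=\dim V$. By Step 1, $\nabla^dv_-=\sum_{k<d}p_k\nabla^kv_-$ with $p_k\in\mathcal K$. Since $D_\lambda\ne0$, the equations $a_{jd}=\sum_{k<d}p_ka_{jk}$, $j<d$, determine the $p_k$ from $a_0,\dots,a_{2d-1}$ and their derivatives. Applying $\ell\circ\nabla^j$ to the relation for $\nabla^dv_-$ gives all further $a_k$ recursively. Hence the charges with $m\le2d-1-n$ already generate $\mathcal K^\Gamma$.
\hfill\rule{7pt}{7pt}
\vskip.3cm

When (\ref{crit}) holds, the hypothesis $D_{2\lambda}(u)\neq0$ in Theorem 2(b) is unnecessary. We have not decided whether it can be dropped for all $\lambda$. It would also be interesting to determine the field generated by the matrix-valued currents of non-abelian Toda systems, where $S$ is no longer principal.

\begin{thebibliography}{99}
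\bibitem{DMH1} A. Dimakis and F. M\"uller-Hoissen, Bicomplexes and finite Toda lattices, arXiv preprint (November 1999).
\bibitem{DMH2} A. Dimakis and F. M\"uller-Hoissen, Bi-differential calculi and integrable models, J. Phys. A {\bf 33} (2000) 957--974.
\bibitem{Ko79} B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. {\bf 34} (1979) 195--338.
\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. {\bf 30} (1985) 1975--2036.
\bibitem{FF} B. Feigin and E. Frenkel, Integrals of motion and quantum groups, Lecture Notes in Math. {\bf 1620} (Springer, 1996) 349--418.
\bibitem{Nie} Z. Nie, On characteristic integrals of Toda field theories, arXiv:1303.1124.
\bibitem{BFOFW} J. Balog, L. Feh\'er, L. O'Raifeartaigh, P. Forg\'acs and A. Wipf, Toda theory and $\mathcal W$-algebra from a gauged WZNW point of view, Ann. Phys. {\bf 203} (1990) 76--136.
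\bibitem{MR} A. I. Molev and E. Ragoucy, Classical $\mathcal W$-algebras in types $A$, $B$, $C$, $D$ and $G$, arXiv:1403.1700.
\bibitem{DSKV} A. De Sole, V. G. Kac and D. Valeri, Classical affine $\mathcal W$-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras, arXiv:1705.10103.
\bibitem{Ko59} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. {\bf 81} (1959) 973--1032.
\bibitem{Ko78} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. {\bf 48} (1978) 101--184.
\bibitem{Sam} A. Sambarino, Asymptotic properties of infinitesimal characters and applications, arXiv:2406.06250.
\bibitem{Cal} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. {\bf 58} (1953) 1--23.
\bibitem{Cuk} F. Cukierman, Rigidity of isotropic maps, Pacific J. Math. {\bf 174} (1996), no.~1.
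\bibitem{NvdP} K. A. Nguyen and M. van der Put, Solving differential equations, arXiv:0810.4039.
\bibitem{Lich} W. Lichtenstein, A system of quadrics describing the orbit of the highest weight vector, Proc. Amer. Math. Soc. {\bf 84} (1982) 605--608.
\bibitem{Dem} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, Invent. Math. {\bf 39} (1977) 179--186.
\bibitem{Kap} I. Kaplansky, {\em An Introduction to Differential Algebra} (Hermann, Paris, 1957), Chapter VII.
\end{thebibliography}

\end{document}
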